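\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cyl}{\mathcal{C}}
\newcommand{\lb}{\bar\lambda}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title[When the mass determines the threshold]{The Hardy--Schr\"odinger operator with interior singularity: when the mass determines the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghoussoub and Robert conjectured that, in the lower dimensional case, the Hardy--Sobolev quotient of $-\Delta-\gamma|x|^{-2}-\lambda$ on a bounded domain of $\R^n$ has no minimizer at the threshold $\lambda^*$. Equivalently, minimizers should exist exactly when the Hardy-singular mass is positive. For $\gamma\geq0$, which is no restriction when $n\geq4$, we prove this for all exponents on a class of domains that contains every convex domain symmetric about the singularity. On an arbitrary domain the conjecture can fail. We prove that it holds whenever the singularity sits at a point where the mass vanishes first as $\lambda$ increases, which extends Druet's theorem to the Hardy--Schr\"odinger operator. This second result covers all weights $|x|^{-s}$, $0\le s<2$, in large dimensions, and an explicit range of $s$ in every dimension.
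\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\Omega\subset\R^n$, $n\geq3$, is a smooth bounded domain containing $0$. Given $\gamma<\frac{(n-2)^2}{4}$ and $0\leq s<2$, set $L:=-\Delta-\gamma|x|^{-2}$, $p:=\frac{2(n-s)}{n-2}$ and
\[
\mu_\lambda(\Omega):=\inf_{u\in H^1_0(\Omega)\setminus\{0\}}
\frac{\int_\Omega\left(|\nabla u|^2-\gamma|x|^{-2}u^2-\lambda u^2\right)dx}{\left(\int_\Omega|u|^p|x|^{-s}\,dx\right)^{2/p}}.
\]
We take $0\leq\lambda<\lambda_1(\Omega)$, where $\lambda_1(\Omega)$ is the first eigenvalue of the Dirichlet realization $L_\Omega$ of $L$. Let $S:=\mu_0(\R^n)$ and
\[
\lambda^*(\Omega):=\sup\{\lambda;\ \mu_\lambda(\Omega)=S\}.
\]
The infimum is attained for $\lambda>\lambda^*(\Omega)$ and not for $\lambda<\lambda^*(\Omega)$. The problem is to compute $\lambda^*(\Omega)$ and to decide what happens at this value.

For $\gamma=s=0$, Brezis and Nirenberg \cite{BN} showed that $\lambda^*=0$ if $n\geq4$, and they treated the ball in $\R^3$. Druet \cite{Dr} settled the case of a general domain of $\R^3$: minimizers exist exactly when the mass, that is, the regular part of the Green function, is positive at some point. See \cite{Es} for another proof and \cite{DK} for a fractional version. Jannelli \cite{Ja} found that the Hardy potential produces the same low dimensional behavior when $\gamma>\frac{(n-2)^2}{4}-1$, and he computed $\lambda^*$ for balls centered at $0$ when $s=0$. We assume from now on that
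\begin{equation}\label{range}
\frac{(n-2)^2}{4}-1<\gamma<\frac{(n-2)^2}{4},\qquad \gamma\geq0,\qquad 0\leq s<2,\qquad(\gamma,s)\neq(0,0).
\end{equation}
If $n\geq4$, the first condition already forces $\gamma>0$. We write
\[
\nu_0:=\frac{n-2}{2},\qquad \nu:=\sqrt{\nu_0^2-\gamma}\in(0,1),\qquad\beta_\pm:=\nu_0\pm\nu .
\]

Ghoussoub and Robert \cite{GR} defined the \emph{Hardy-singular mass} $m_\lambda(\Omega)$ through the expansion
\begin{equation}\label{mass}
H_\lambda(x)=|x|^{-\beta_+}+m_\lambda(\Omega)|x|^{-\beta_-}+o(|x|^{-\beta_-})\quad\text{as }x\to0
\end{equation}
of the positive solution of $(L-\lambda)H_\lambda=0$ in $\Omega\setminus\{0\}$ that vanishes on $\partial\Omega$. The mass increases with $\lambda$ and has exactly one zero, which we denote by $\lb(\Omega)$. Their Theorem 3 gives $0<\lambda^*(\Omega)$, and it gives $\lambda^*(\Omega)=\lb(\Omega)$ \emph{under the assumption} that $\mu_{\lambda^*}(\Omega)$ is not attained. They conjectured that this assumption always holds. As far as we know, for $(\gamma,s)$ as in \eqref{range} it had been verified only for balls centered at $0$.

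Our first result removes the assumption for a large class of domains. Call $\Omega$ \emph{centered} if there are an orthogonal decomposition $\R^n=E_1\oplus\dots\oplus E_k$ and closed groups $G_i\subset O(E_i)$, each fixing no nonzero vector, such that all the sections
\[
\{e\in E_i;\ e+z\in\Omega\},\qquad z\in E_i^\perp,\quad 1\le i\le k,
\]
are convex and $G_i$-invariant. With $k=1$ this includes every convex domain with $\Omega=-\Omega$, and more generally every convex domain whose linear symmetries have $0$ as their only common fixed point. With $k=n$ it includes the domains, not necessarily convex, that are symmetric and convex in each coordinate direction.

\begin{theorem}\label{th:centered}{\rm\bf(Centered domains)}
Assume \eqref{range} and let $\Omega$ be centered. Then $\mu_\lambda(\Omega)$ is attained if and only if $m_\lambda(\Omega)>0$. In particular $\mu_{\lambda^*}(\Omega)$ is not attained, and
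\begin{equation}\label{formula}
\lambda^*(\Omega)=\lb(\Omega)=\inf_{w}\frac{\int_\Omega|x|^{-2\beta_+}|\nabla w|^2\,dx}{\int_\Omega|x|^{-2\beta_+}w^2\,dx},
\end{equation}
where $w$ runs over the nonzero Lipschitz functions that vanish outside $\Omega$.
\end{theorem}

Thus Jannelli's formula for the ball remains valid on all these domains, and the threshold does not depend on $s$.

Some hypothesis is needed. To move the singularity to $y\in\Omega$, replace $\Omega$ by $\Omega-y$. Then $\lambda^*(\Omega-y)<\lb(\Omega-y)$ when $y$ is close to $\partial\Omega$ (Proposition \ref{prop:boundary}). Druet's criterion, however, involves the masses at all points of the domain. Our second result shows that in this form it survives with no assumption on the geometry. Set
\[
s_3:=\frac65,\qquad s_4:=\frac45,\qquad s_n:=\frac{2}{n-1}\quad\text{for }n\geq5 .
\]

\begin{theorem}\label{th:general}{\rm\bf(Arbitrary domains)}
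There is an absolute constant $n_0$ with the following property. Assume \eqref{range}, and assume that $s\geq s_n$ or $n\geq n_0$. Let $\Omega$ be any smooth bounded domain. Then:
\begin{enumerate}[i)]
\item The minimum $\lambda_\Omega:=\min_{y\in\Omega}\lb(\Omega-y)$ exists.
\item If $0\le\lambda\leq\lambda_\Omega$, then for every $y\in\Omega$ the infimum $\mu_\lambda(\Omega-y)$ equals $S$ and is not attained. Hence $\min_{y\in\Omega}\lambda^*(\Omega-y)=\lambda_\Omega$.
\item If $\lb(\Omega-y_0)=\lambda_\Omega$, then all the conclusions of Theorem \ref{th:centered} hold for $\Omega-y_0$.
\end{enumerate}
\end{theorem}

For these parameters, therefore, every domain has a translate on which the conjecture of \cite{GR} is true. Two cases are not settled here. We do not treat $n=3$ with $\gamma<0$, and we do not prove Theorem \ref{th:general} when $n<n_0$ and $s<s_n$.

Neither proof uses blow-up analysis. For Theorem \ref{th:centered} we bound the Dirichlet heat kernel of $L$ by a function $P(t)$ times the heat kernel on $\R^n$, and we show that the mass controls an integral of $P$. The key point is an inequality of the type of Anderson \cite{An} and Mudholkar \cite{Mu} for the Hardy potential. Its proof combines Gaussian mixtures with the FKG inequality, a device found in Eskenazis--Nayar--Tkocz \cite{ENT} for product measures and in Sellke \cite{Se} in general.

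For Theorem \ref{th:general} we use that the inequality behind \eqref{formula} is linear in the weight. If it holds for all the weights $|x-y|^{-2\beta_+}$, then it holds for their superpositions, and it remains to build a supersolution whose square is such a superposition. As in Dolbeault--Esteban--Loss \cite{DEL}, we combine a one-dimensional estimate on rays with the Sobolev inequality on the sphere. Our estimate on rays is a contact set argument of Alexandrov--Bakelman--Pucci type, related to the Riccati method of Benguria--Loss \cite{BL}. The appendices contain the Gaussian inequality and a lemma on Riesz potentials.

\section{The Hardy-singular mass and a weighted eigenvalue}\label{sec:mass}

We use the following results from \cite[Sections 2--4]{GR}.
\begin{enumerate}[(a)]
\item $0<\mu_\lambda(\Omega)\leq S$, with equality exactly for $\lambda\leq\lambda^*(\Omega)$, and $\lambda^*(\Omega)<\lambda_1(\Omega)$. The infimum is attained if $\lambda>\lambda^*(\Omega)$ and is not attained if $\lambda<\lambda^*(\Omega)$.
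\item Let $0\le\eta\in C_c^\infty(\Omega)$ equal $1$ near $0$. Then $H_\lambda=\eta|x|^{-\beta_+}+w_\lambda$ with $w_\lambda\in H^1_0(\Omega)$, and \eqref{mass} holds. Moreover $m_0(\Omega)<0$.
\item If $m_\lambda(\Omega)>0$, then $\mu_\lambda(\Omega)<S$.
\end{enumerate}
If $\mu:=\mu_\lambda(\Omega)$ is attained, there is a minimizer $u\in C^2(\overline\Omega\setminus\{0\})$, positive in $\Omega\setminus\{0\}$, such that
\begin{equation}\label{EL}
(L-\lambda)u=\mu\,\frac{u^{p-1}}{|x|^s},\qquad\int_\Omega\frac{u^p}{|x|^s}\,dx=1 .
\end{equation}

The remainder $R$ in \eqref{mass} satisfies $LR=\lambda H_\lambda=o(|x|^{-\beta_--2})$, because $\nu<1$. Rescaled elliptic estimates then give $\nabla R=o(|x|^{-\beta_--1})$. Also $H_0\in L^2(\Omega)$, since $2\beta_+<n$, and $H_\lambda=H_0+\lambda(L_\Omega-\lambda)^{-1}H_0$. Let $\omega$ be the area of the unit sphere of $\R^n$. Green's formula for $H_0$ and $H_\lambda$ on $\Omega\setminus B_\epsilon(0)$ gives, as $\epsilon\to0$,
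\begin{equation}\label{green}
2\nu\omega\,\big(m_\lambda(\Omega)-m_0(\Omega)\big)=\lambda\|H_0\|_2^2+\lambda^2\langle H_0,(L_\Omega-\lambda)^{-1}H_0\rangle .
\end{equation}
So the mass is continuous and strictly increasing in $\lambda$. It tends to $+\infty$ as $\lambda\to\lambda_1(\Omega)$, because $H_0>0$ is not orthogonal to the first eigenfunction. Its zero $\lb(\Omega)\in(0,\lambda_1(\Omega))$ is thus well defined, and $\lambda^*(\Omega)\leq\lb(\Omega)$ by (c). From (a) we deduce:
\begin{equation}\label{reduction}
\begin{gathered}
\text{if $\mu_{\lb}(\Omega)$ is not attained, then $\lambda^*(\Omega)=\lb(\Omega)$,}\\
\text{and $\mu_\lambda(\Omega)$ is attained exactly when $m_\lambda(\Omega)>0$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:weighted}
For every smooth bounded domain $\Omega\ni0$, the number $\lb(\Omega)$ equals the infimum in \eqref{formula}.
\end{proposition}

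\begin{proof}
Let $\rho:=|x|^{-2\beta_+}$ and $h:=|x|^{\beta_+}H_{\lb}$. Then $-\operatorname{div}(\rho\nabla h)=\lb\rho h$ in $\Omega\setminus\{0\}$. Since the mass vanishes, $h=1+o(|x|^{2\nu})$ and $\nabla h=o(|x|^{2\nu-1})$ at $0$. In particular $\int_{\partial B_\epsilon(0)}\rho|\nabla h|\to0$. If $w$ is Lipschitz with compact support in $\Omega$, then $|\nabla w|^2\geq\nabla h\cdot\nabla(w^2/h)$. Multiplying by $\rho$, integrating by parts on $\Omega\setminus B_\epsilon(0)$ and letting $\epsilon\to0$, we get $\int\rho|\nabla w|^2\geq\lb\int\rho w^2$. A cut-off near $\partial\Omega$ extends this to all admissible $w$.

The same integration by parts gives $\int\rho|\nabla h|^2=\lb\int\rho h^2$. The functions $h-\eta(x/\epsilon)(h-1)$ are admissible, and by the above bounds they converge to $h$ in the weighted $H^1$ norm.
\end{proof}

\begin{proposition}\label{prop:boundary}
The function $y\mapsto\lb(\Omega-y)$ is continuous on $\Omega$. There is $c_0>0$ such that $\lb(\Omega-y)\geq\lambda^*(\Omega-y)+c_0$ for all $y\in\Omega$ close enough to $\partial\Omega$.
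\end{proposition}

\begin{proof}
Fix $y$ and $\chi\in C_c^\infty(\Omega)$ with $\chi(y)=1$. For $y'$ near $y$, the map $x\mapsto x+\chi(x)(y'-y)$ is a diffeomorphism of $\Omega$ that sends $y$ to $y'$, and its bi-Lipschitz constant tends to $1$ as $y'\to y$. Continuity follows from Proposition \ref{prop:weighted}.

In the rest of the proof all quantities refer to $\Omega-y$, and the constants are independent of $y$. Testing $\mu_{\lambda^*}=S$ with the first eigenfunction and using H\"older's inequality, we find $\lambda_1-\lambda^*\geq2c_0$ for some $c_0>0$. It is therefore enough to show that $\lambda_1-\lb\to0$ as $d:=\operatorname{dist}(y,\partial\Omega)\to0$.

For small $d$, the domain $\Omega-y$ is disjoint from a ball $B_d(z)$ with $|z|=2d$. The function
\[
\zeta(x):=(3d)^{-\beta_+}\left(\frac{d}{|x-z|}\right)^{n-2}
\]
satisfies $L\zeta\leq0$ in $\Omega-y$. Outside $B_d(z)$ we have $|x|\le3|x-z|$, and so $\zeta\leq|x|^{-\beta_+}$ there, since $\beta_+\leq n-2$. The comparison principle gives $|x|^{-\beta_+}-H_0\geq\zeta$. In particular $\|H_0\|_2\leq C$, and $|x|^{-\beta_+}-H_0\geq c\,d^{-\beta_+}$ on $\partial B_d(0)$. Comparison with $c\,d^{-2\nu}|x|^{-\beta_-}$ in $B_d(0)$ yields $-m_0\geq c\,d^{-2\nu}$. Finally, $\lambda_1$ is at most the first Dirichlet eigenvalue of $-\Delta$, so \eqref{green} at $\lambda=\lb$ gives $-m_0\leq C/(\lambda_1-\lb)$. Hence $\lambda_1-\lb\le Cd^{2\nu}$.
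\end{proof}

\section{Heat kernels and the proof of Theorem \ref{th:centered}}\label{sec:centered}

Let $T_t:=e^{-tL}$ on $L^2(\R^n)$ and $T^\Omega_t:=e^{-tL_\Omega}$, the latter extended by zero outside $\Omega$. We recall three standard facts. First, let $D$ be $\Omega$ or $\R^n$, let $f,g\geq0$ be in $L^2$, and put $h=t/N$ and $V_\epsilon(x)=\gamma/(|x|^2+\epsilon)$. The Feynman--Kac formula and monotone convergence give
\begin{multline}\label{FK}
\langle f,T^D_tg\rangle=\lim_{\epsilon\to0}\lim_{N\to\infty}(4\pi h)^{-\frac{nN}{2}}\int_{D^{N+1}}f(x_0)g(x_N)\\
\times\prod_{j=1}^Ne^{-\frac{|x_j-x_{j-1}|^2}{4h}}\prod_{j=1}^{N-1}e^{hV_\epsilon(x_j)}\,dx_0\cdots dx_N .
\end{multline}
Second, since $\gamma\geq0$, this formula and the Brascamp--Lieb--Luttinger inequality \cite{BLL} imply
\begin{equation}\label{rearr}
\langle f,T_tf\rangle\leq\langle f^*,T_tf^*\rangle,
\end{equation}
where $f^*$ is the symmetric decreasing rearrangement of $f$. Third, on radial functions $T_t$ has the kernel $(2t\omega)^{-1}(|x||y|)^{-\nu_0}e^{-(|x|^2+|y|^2)/4t}I_\nu(|x||y|/2t)$. By Poisson's integral for the Bessel function $I_\nu$, for radial $f$ this reads
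\begin{equation}\label{bessel}
T_tf(x)=\frac{c_\nu}{t^{1+\nu}}\int_{\R^n}\int_{-1}^1e^{-\frac{|x|^2+|y|^2-2\xi|x||y|}{4t}}\,d\sigma_\nu(\xi)\,\frac{f(y)\,dy}{(|x||y|)^{\beta_-}} .
\end{equation}
Here $c_\nu>0$, and $\sigma_\nu$ is the probability measure proportional to $(1-\xi^2)^{\nu-1/2}d\xi$.

Let $P(t)$ be the smallest number such that $T_t^\Omega f\leq P(t)\,T_tf$ for all $0\le f\in L^2$. By the semigroup property,
\begin{equation}\label{submult}
0\leq P\leq1,\qquad P(t+t')\leq P(t)P(t').
\end{equation}
In particular $P$ is nonincreasing. The geometry of $\Omega$ enters only through the following result, which is proved in Appendix A. It says that the ratio of the two heat kernels is largest at the singularity.

\begin{proposition}\label{prop:anderson}
Let $\Omega$ be centered and $g_b(x):=e^{-b|x|^2}$. Then for all $t>0$,
\[
P(t)=\lim_{b\to\infty}\frac{\langle g_b,T_t^\Omega g_b\rangle}{\langle g_b,T_tg_b\rangle}.
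\]
\end{proposition}

\begin{proposition}\label{prop:integral}
Let $\Omega$ be centered and $\lambda=\lb(\Omega)$. Then $1-P(t)\leq Ct^{1+\nu}$, the function $(e^{\lambda t}P(t)-1)t^{-1-\nu}$ is integrable on $(0,\infty)$, and
\[
\int_0^\infty\big(e^{\lambda t}P(t)-1\big)\frac{dt}{t^{1+\nu}}\leq0 .
\]
\end{proposition}

\begin{proof}
For large $b$ let $f_b:=c_b\,g_b\mathbf 1_{\{|x|<b^{-1/4}\}}$, with $c_b$ chosen so that $\int f_b|x|^{-\beta_-}dx=1$. Set
\[
k_b(t):=\langle f_b,T_tf_b\rangle,\qquad k_b^\Omega(t):=\langle f_b,T^\Omega_tf_b\rangle .
\]
By \eqref{bessel}, $k_b(t)\leq c_\nu t^{-1-\nu}$ and $k_b(t)\to c_\nu t^{-1-\nu}$ as $b\to\infty$. The norm $\|c_bg_b\|_2$ grows at most like a power of $b$, while $\|c_bg_b-f_b\|_2$ decays faster than any power. Proposition \ref{prop:anderson} therefore gives $k_b^\Omega(t)\to c_\nu P(t)t^{-1-\nu}$.

Again by \eqref{bessel}, $T_tf_b\leq C|x|^{-\beta_-}$ on $\partial\Omega$, uniformly in $t>0$ and in large $b$. The function $|x|^{-\beta_-}\in H^1(\Omega)$ is a weak solution of $Lv=0$. By the parabolic comparison principle, $T_tf_b-T_t^\Omega f_b\leq C|x|^{-\beta_-}$ in $\Omega$. Thus
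\begin{equation}\label{dom}
0\leq k_b(t)-k_b^\Omega(t)\leq C\min\{1,t^{-1-\nu}\}.
\end{equation}
Letting $b\to\infty$ we get $1-P(t)\leq Ct^{1+\nu}$.

Next, solving the radial equation gives
\[
L^{-1}f_b(x)=\frac{1}{2\nu\omega}\int_{\R^n}\frac{f_b(y)\,dy}{(|x||y|)^{\beta_-}\max\{|x|,|y|\}^{2\nu}}\leq\frac{|x|^{-\beta_+}}{2\nu\omega},
\]
with equality for $|x|\geq b^{-1/4}$, and in particular on the support of $\nabla\eta$. Hence
\[
v_b:=(L_\Omega-\lambda)^{-1}f_b-\eta L^{-1}f_b\in H^1_0(\Omega)
\]
satisfies, with $w_\lambda$ as in (b),
\[
(L-\lambda)\Big(v_b-\frac{w_\lambda}{2\nu\omega}\Big)=\lambda\eta\Big(L^{-1}f_b-\frac{|x|^{-\beta_+}}{2\nu\omega}\Big)\leq0 .
\]
By coercivity $v_b\leq w_\lambda/(2\nu\omega)$, and so
\[
\int_0^\infty\big(e^{\lambda t}k_b^\Omega(t)-k_b(t)\big)dt=\langle f_b,v_b\rangle\leq\frac{\langle f_b,w_\lambda\rangle}{2\nu\omega}\longrightarrow\frac{m_\lambda(\Omega)}{2\nu\omega}=0 .
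\]
By \eqref{dom} the integrands have a common integrable lower bound. Fatou's lemma completes the proof.
\end{proof}

\begin{proposition}\label{prop:laplace}
Let $\Omega$ be centered and $\lambda=\lb(\Omega)$. Then for every $a>0$,
\[
\int_0^\infty e^{\lambda t}P(t)\,e^{-a/t}\frac{dt}{t^{1+\nu}}<\int_0^\infty e^{-a/t}\frac{dt}{t^{1+\nu}} .
\]
\end{proposition}

\begin{proof}
Let $g(t):=e^{\lambda t}P(t)$ and $I(\tau):=\int_0^\tau(g(t)-1)t^{-1-\nu}dt$. Then $I(\infty)\leq0=I(0)$. We claim that $I\geq I(\infty)$ everywhere.

If not, $I$ has a negative global minimum at some $\tau\in(0,\infty)$. Then $g(\tau)\leq1$. Indeed, if $g(\tau)>1$, the monotonicity of $P$ would give $g>1$ just to the left of $\tau$, and $\tau$ would not be a minimum point. By \eqref{submult}, $g(\tau+t)\leq g(t)$ for all $t>0$. With the increasing function $\rho(t):=(t/(\tau+t))^{1+\nu}$, which vanishes at $0$, we obtain
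\[
0\leq I(2\tau)-I(\tau)\leq\int_0^\tau I'(t)\rho(t)\,dt=-\int_0^\tau\big(I(t)-I(\tau)\big)\rho'(t)\,dt<0 .
\]
This contradiction proves the claim.

The function $I$ is not constant, because $P(t)=e^{-\lambda t}$ with $\lambda>0$ is incompatible with $1-P(t)\leq Ct^{1+\nu}$. Therefore
\[
\int_0^\infty I'(t)e^{-a/t}dt=\int_0^\infty\big(I(\infty)-I(t)\big)\frac{a}{t^2}e^{-a/t}dt<0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:centered}]
Let $\lambda=\lb(\Omega)$ and suppose that $\mu=\mu_\lambda(\Omega)$ is attained. Take $u$ as in \eqref{EL} and set $f:=u^{p-1}|x|^{-s}$, extended by zero. With $p'=p/(p-1)$ we have $\||x|^{s/p}f\|_{p'}=1$. The weight is radially nondecreasing, so $\||x|^{s/p}f^*\|_{p'}\leq1$. By duality, the definition of $S$ gives $\langle f^*,L^{-1}f^*\rangle\leq1/S$.

The formulas above extend to $f$ and $f^*$ by truncation and monotone convergence. By \eqref{rearr},
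\begin{align*}
\frac1\mu=\langle f,(L_\Omega-\lambda)^{-1}f\rangle&=\int_0^\infty e^{\lambda t}\langle f,T_t^\Omega f\rangle\,dt\leq\int_0^\infty e^{\lambda t}P(t)\langle f^*,T_tf^*\rangle\,dt\\
&<\int_0^\infty\langle f^*,T_tf^*\rangle\,dt=\langle f^*,L^{-1}f^*\rangle\leq\frac1S .
\end{align*}
For the strict inequality, insert \eqref{bessel}, integrate first in $t$, and apply Proposition \ref{prop:laplace} with $4a=|x|^2+|y|^2-2\xi|x||y|$. We have contradicted $\mu\leq S$. The theorem now follows from \eqref{reduction} and Proposition \ref{prop:weighted}.
\end{proof}

\section{Supersolutions with a superharmonic power}\label{sec:super}

This section does not involve $\Omega$. Set
\[
\kappa:=\frac{n-2}{\beta_+}\in[1,2),\qquad q:=\frac{p}{p-2}=\frac{n-s}{2-s}\geq\frac n2 .
\]

\begin{proposition}\label{prop:super}
There is an absolute constant $n_0$ such that the following holds if $s\geq s_n$ or $n\geq n_0$. Let $W\geq0$ be locally H\"older continuous on $\R^n\setminus\{0\}$, with $\int_{\R^n}W^q|x|^{-n}dx\leq S^q$. Then there is a positive $\phi\in C^1(\R^n\setminus\{0\})$ such that, weakly in $\R^n\setminus\{0\}$,
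\begin{equation}\label{two}
L\phi\geq\frac{W}{|x|^2}\,\phi\qquad\text{and}\qquad-\Delta(\phi^\kappa)\geq\frac{\kappa W}{|x|^2}\,\phi^\kappa .
\end{equation}
\end{proposition}

A function satisfying the first inequality alone exists by the Hardy--Sobolev inequality. The difficulty is to obtain the second as well, with no loss in the constant $S$.

\begin{proof}
{\bf Step 1: Passing to the cylinder.}
Write $x=e^{-t}\theta$ with $(t,\theta)\in\cyl:=\R\times\Sp^{n-1}$. We give $\Sp^{n-1}$ its uniform \emph{probability} measure $d\theta$, and $\cyl$ the measure $dt\,d\theta$. For every $\gamma\in[0,\nu_0^2)$ the Hardy--Sobolev inequality becomes
\begin{equation}\label{HS}
\int_\cyl\big(|\nabla v|^2+\nu^2v^2\big)\geq\Sigma(\nu)\|v\|_p^2,\qquad\Sigma(\nu):=\omega^{-1/q}S .
\end{equation}
By \cite[Proposition 1]{GR}, an extremal is the solution $U(t)$ of $-U''+\nu^2U=U^{p-1}$ given by $U^{p-2}=\frac{p\nu^2}{2}\cosh^{-2}\frac{(p-2)\nu t}{2}$. So $\Sigma(\nu)^q=\int U^pdt$. The variable $\xi=U'/U$ satisfies $U^{p-2}=\frac{q}{q-1}(\nu^2-\xi^2)=-q\xi'$, whence
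\begin{equation}\label{Sigma}
\Sigma(\nu)^q=C_q\int_{-\nu}^\nu(\nu^2-\xi^2)^{q-1}d\xi,\qquad C_q:=\frac{q^q}{(q-1)^{q-1}}\in[q,eq].
\end{equation}
The hypothesis on $W$ reads $\|W\|_{L^q(\cyl)}\leq\Sigma(\nu)$.

For $\phi=e^{\nu_0t+f}$ one computes, with $\Delta f=f_{tt}+\Delta_\theta f$,
\begin{align*}
|x|^2\frac{L\phi}{\phi}&=-\Delta f-|\nabla_\theta f|^2+\nu^2-f_t^2,\\
-|x|^2\frac{\Delta_x(\phi^\kappa)}{\kappa\phi^\kappa}&=-\Delta f-\kappa|\nabla_\theta f|^2+\kappa(\nu_0+f_t)(\nu-f_t).
\end{align*}
Define
\[
a(\xi):=\min\{\nu^2-\xi^2,\ \kappa(\nu_0+\xi)(\nu-\xi)\}=\kappa(\nu_0+\xi)(\nu-\xi)-N(\xi),
\]
where $N(\xi)=(\kappa-1)\big(\beta_+^2-(\nu_0+\xi)^2\big)_+$. The function $N$ is Lipschitz, $0\leq N\leq\gamma$, and $a(\xi)=\nu^2-\xi^2$ for $|\xi|\leq\nu$. Since $\kappa\ge1$, it suffices to find $f\in C^1(\cyl)$ such that
\begin{equation}\label{goal}
-\Delta f-\kappa|\nabla_\theta f|^2+a(f_t)\geq W\quad\text{weakly in }\cyl .
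\end{equation}

\medskip\noindent{\bf Step 2: An eigenvalue problem on finite cylinders.}
Let $T\geq1$ and $\cyl_T:=[-T,T]\times\Sp^{n-1}$. We claim that there are $f\in C^2(\cyl_T)$ and $\Lambda\in\R$ such that
\begin{equation}\label{erg}
-\Delta f-\kappa|\nabla_\theta f|^2+a(f_t)=W+\Lambda\quad\text{in }\cyl_T,\qquad f_t=\mp\nu\quad\text{for }t=\pm T .
\end{equation}
In terms of $\Theta:=e^{\kappa f+(\kappa-1)\nu_0t}$, this problem is
\begin{equation}\label{lin}
\begin{gathered}
-\Delta\Theta+\nu_0^2\Theta=\kappa(W+V+\Lambda)\Theta\quad\text{in }\cyl_T,\\
\Theta_t=\big((\kappa-1)\nu_0\mp\kappa\nu\big)\Theta\quad\text{for }t=\pm T,
\end{gathered}
\end{equation}
with $V=N(f_t)$. Given any continuous $V:\cyl_T\to[0,\gamma]$, let $(\Theta,\Lambda)$ be the principal eigenpair of the linear Robin problem \eqref{lin}, with $\max\Theta=1$, and define $f$ from $\Theta$. By elliptic estimates and Hopf's lemma, $\Theta$ is bounded in $C^{1,1/2}$ and bounded away from zero, uniformly in $V$. As the principal eigenvalue is simple, $V\mapsto N(f_t)$ is a continuous compact self-map of $C(\cyl_T;[0,\gamma])$. Schauder's theorem gives a fixed point. The potential is then H\"older continuous, so $f\in C^2(\cyl_T)$.

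Steps 3 and 4 will show that $\Lambda\geq0$. Let us see why this is enough. Testing the Rayleigh quotient of \eqref{lin} with a fixed function supported in $\{|t|<1\}$ bounds $\Lambda$ from above, uniformly in $T$. So the coefficients in \eqref{lin} are locally bounded, uniformly in $T$. Normalize $\Theta$ at a fixed point and let $T\to\infty$. By Harnack's inequality and elliptic estimates, a subsequence of the functions $f$ converges in $C^1_{loc}(\cyl)$, and the limit satisfies \eqref{goal}.

\medskip\noindent{\bf Step 3: Maximizing along rays.}
Suppose that $\Lambda<0$. Fix $\xi\in(-\nu,\nu)$ and set
\[
\Phi(t,\theta):=e^{\kappa(f(t,\theta)-\xi t)},\qquad\Psi(\theta):=\max_{|t|\leq T}\Phi(t,\theta).
\]
Let $\tau=\tau(\xi,\theta)$ be the smallest maximum point, which is a Borel function. By the boundary condition, the outward normal derivative of $\Phi$ is negative. Hence $|\tau|<T$, and $f_t=\xi$, $f_{tt}\leq0$ at $(\tau,\theta)$. Put
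\[
W_\xi(\theta):=(W+f_{tt})_+(\tau(\xi,\theta),\theta).
\]
For $J\geq0$ we have $(W-J)_+^{q-1}J\leq W^q/C_q$. The area formula for the $C^1$ map $t\mapsto f_t(t,\theta)$ therefore gives
\[
\int_{-\nu}^\nu W_\xi(\theta)^{q-1}d\xi\leq\int_{\{f_{tt}\leq0\}}(W+f_{tt})_+^{q-1}|f_{tt}|\,dt\leq\frac1{C_q}\int_\R W(t,\theta)^qdt .
\]
Integrating in $\theta$ and using \eqref{Sigma}, we get
\begin{equation}\label{upper}
\int_{-\nu}^\nu\|W_\xi\|_{q-1}^{q-1}\,d\xi\leq\int_{-\nu}^\nu(\nu^2-\xi^2)^{q-1}d\xi .
\end{equation}

We now bound $\|W_\xi\|_{q-1}$ from below. The function $\Psi$ is Lipschitz and semiconvex, being a maximum of functions bounded in $C^2$. So it is twice differentiable almost everywhere, and the singular part of $\Delta_\theta\Psi$ is nonnegative. At a point of twice differentiability, $\Phi(\tau,\cdot)$ touches $\Psi$ from below, and thus $\Delta_\theta\Psi(\theta)\geq\Delta_\theta\Phi(\tau,\theta)$. With \eqref{erg} this gives, in the sense of distributions,
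\[
-\frac1\kappa\Delta_\theta\Psi+(\nu^2-\xi^2-\Lambda)\Psi\leq W_\xi\Psi .
\]
Our hypotheses imply $q>2$, provided $n_0\geq5$. Let $r:=\frac{2(q-1)}{q-2}$. Testing with $\Psi$ and using $\Lambda<0$ and H\"older's inequality, we find
\begin{equation}\label{tested}
\frac1\kappa\|\nabla\Psi\|_2^2+(\nu^2-\xi^2)\|\Psi\|_2^2<\|W_\xi\|_{q-1}\|\Psi\|_r^2 .
\end{equation}
We claim that
\begin{equation}\label{claim}
\|\Psi\|_r^2\leq\|\Psi\|_2^2+\frac1{\kappa\nu^2}\|\nabla\Psi\|_2^2 .
\end{equation}
Granting this, \eqref{tested} gives $\|W_\xi\|_{q-1}>\nu^2-\xi^2$ for every $\xi\in(-\nu,\nu)$. This contradicts \eqref{upper}, and so $\Lambda\geq0$.

To prove \eqref{claim} we use the inequality of Bidaut-V\'eron--V\'eron \cite{BV} and Beckner \cite{Be} on $\Sp^{n-1}$:
\begin{equation}\label{beckner}
\|g\|_\ell^2\leq\|g\|_2^2+\frac{\ell-2}{n-1}\|\nabla g\|_2^2\qquad\text{for finite }\ell\text{ with }2<\ell\leq r^*:=\frac{2(n-1)}{n-3}.
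\end{equation}
Taking $\ell=r$ gives \eqref{claim} as soon as
\begin{equation}\label{cond}
q\geq\frac{n+1}{2}\qquad\text{and}\qquad\kappa\nu^2\leq\frac{(n-1)(q-2)}{2}.
\end{equation}
The quantity $\kappa\nu^2=(n-2)\nu^2/(\nu_0+\nu)$ increases with $\nu$. It is at most $\frac14$, $1$ and $2$ for $n=3$, $n=4$ and $n\geq5$ respectively. In these three cases $s\geq s_n$ means $q\geq\frac94$, $q\geq\frac83$ and $q\geq\frac{n+1}2$. So \eqref{cond} holds when $s\geq s_n$.

\medskip\noindent{\bf Step 4: The remaining exponents in large dimensions.}
It remains to prove \eqref{claim} for large $n$ and $\frac n2\leq q<\frac{n+1}2$. Now $r>r^*$, and we need an a priori bound on $\Psi$. In this step $C$ denotes absolute constants, and $n$ is larger than an absolute constant. Multiply $\Phi$ by a constant so that $\|\Psi\|_2=1$, and let $K:=4^{n-1}$. We first show that
\begin{equation}\label{apriori}
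\|\Psi\|_q\leq2K .
\end{equation}

The function $-a$ is the maximum of two quadratic polynomials. Each has leading coefficient at most $\kappa$, is nonpositive at $\xi$, and has derivative at $\xi$ at most $n-2$ in absolute value. Hence $-a(\xi+Y)\leq\kappa Y^2+(n-2)|Y|$ for all $Y\in\R$, and \eqref{erg} gives
\[
-\Delta\Phi\leq\kappa W\Phi+(n-2)|\Phi_t|\quad\text{in }\cyl_T .
\]
Multiply by $(\Phi-K)_+^{q-1}$, integrate, and set $v:=(\Phi-K)_+^{q/2}$. The boundary term has the favorable sign, and $\|W\|_q\leq(2eq)^{1/q}\leq C$ by \eqref{Sigma}. With norms taken on $\cyl_T$, we obtain
\begin{equation}\label{energy}
\frac2q\|\nabla v\|_2^2\leq C\|v\|_p^2+CK\|v\|_2^{2-2/q}+\frac{2n}{q}\|v\|_2\|\nabla v\|_2 .
\end{equation}
For each $t$, the function $v(t,\cdot)$ vanishes outside $\{\Psi>K\}$, a set of measure at most $K^{-2}$. By H\"older's inequality, $\|v(t,\cdot)\|_2^2\leq\frac1{256}\|v(t,\cdot)\|_{r^*}^2$. Inserting this in \eqref{beckner} with $\ell=r^*$ and integrating in $t$, we get
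\begin{equation}\label{faber}
\|v\|_2\leq\frac1{4n}\|\nabla v\|_2 .
\end{equation}
Restricting the integral in \eqref{Sigma} to $|\xi|\le\nu_0/2$ shows that $\Sigma(\nu_0)\geq\frac34\nu_0^2$. Extend $v$ to $\cyl$ by reflection and a cut-off of width $1$, and apply \eqref{HS} with $\nu_0$ in place of $\nu$. This gives
\[
\|v\|_p^2\leq C\big(n^{-2}\|\nabla v\|_2^2+\|v\|_2^2\big)\leq Cn^{-2}\|\nabla v\|_2^2 .
\]
So the first and third terms on the right of \eqref{energy} are each at most $\frac1{2q}\|\nabla v\|_2^2$. Using \eqref{faber} once more, we find
\[
\|\nabla v\|_2^{2/q}\leq CqK(4n)^{-2+2/q}\leq K .
\]
Therefore
\[
\int(\Psi-K)_+^q\,d\theta=\int\max_tv^2\,d\theta\leq\|v\|_2^2+2\|v\|_2\|\nabla v\|_2\leq K^q,
\]
which proves \eqref{apriori}.

Let $g:=\Psi-1$ and $\bar\Psi:=\int\Psi\,d\theta\in(0,1]$. By Poincar\'e's inequality,
\[
\|g\|_2^2=2(1-\bar\Psi)\leq2(1-\bar\Psi^2)\leq\frac{2}{n-1}\|\nabla\Psi\|_2^2,
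\]
and then $\|g\|_{r^*}^2\leq\frac Cn\|\nabla\Psi\|_2^2$ by \eqref{beckner}. We have $r-2=\frac{2}{q-2}$ and $\frac{n-1}{q-2}\leq q$. H\"older's inequality and \eqref{apriori} give
\[
\|g\|_r^r\leq\|g\|_{r^*}^2\,\|g\|_{\frac{n-1}{q-2}}^{r-2}\leq(3K)^{\frac2{q-2}}\|g\|_{r^*}^2\leq\frac Cn\|\nabla\Psi\|_2^2 .
\]
Finally, $z^r\leq1+\frac r2(z^2-1)+C(|z-1|^2+|z-1|^r)$ for $z\geq0$ and $2\leq r\leq3$. Since $\|\Psi\|_r\ge\|\Psi\|_2=1$, we conclude that
\[
\|\Psi\|_r^2\leq\|\Psi\|_r^r\leq1+\frac Cn\|\nabla\Psi\|_2^2 .
\]
As $\kappa\nu^2<2$, this implies \eqref{claim} for $n\geq n_0$.
\end{proof}

\section{Proof of Theorem \ref{th:general}}

For the moment define $\lambda_\Omega$ as an infimum, and fix $0\leq\lambda\leq\lambda_\Omega$. For $y\in\R^n$ and $w\in C^1_c(\Omega)$ let
\[
Q_y(w):=\int_\Omega\frac{|\nabla w|^2-\lambda w^2}{|x-y|^{2\beta_+}}\,dx .
\]

\medskip\noindent{\bf Step 1: $Q_y\geq0$ for all $y\in\R^n$.}
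For $y\in\Omega$ this is Proposition \ref{prop:weighted}. For other $y$ we may assume by density that $w$ is smooth. Since $2\beta_+=n-2(1-\nu)$, the function $F(y):=Q_y(w)$ is a Riesz potential. It is smooth and tends to $0$ at infinity, and $(-\Delta)^{1-\nu}F$ is a positive multiple of $|\nabla w|^2-\lambda w^2$, which vanishes outside $\Omega$. If $F$ took a negative value, it would have a negative global minimum at a point outside $\Omega$. The singular integral formula would give $(-\Delta)^{1-\nu}F<0$ there, a contradiction.

Multiplying $Q_y(w)$ by $|y|^{2\beta_+}$ and letting $y\to\infty$, we also get $\int(|\nabla w|^2-\lambda w^2)\,dx\geq0$.

\medskip\noindent{\bf Step 2: There is no minimizer, for any position of the singularity.}
The number $\lambda_\Omega$ is invariant under translations, so we may assume that the singularity is at $0\in\Omega$. Suppose that $u$ satisfies \eqref{EL}, and let $W:=\mu|x|^{2-s}u^{p-2}$, extended by zero. Then $W$ is locally H\"older continuous on $\R^n\setminus\{0\}$, and $\int W^q|x|^{-n}dx=\mu^q\leq S^q$. Let $\phi$ be given by Proposition \ref{prop:super}.

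The positive superharmonic function $\psi:=\phi^\kappa$ extends superharmonically across $0$. By \eqref{two}, its Riesz measure charges every ball in $\Omega$. Lemma \ref{lem:riesz} in Appendix B therefore gives
\[
\phi^2(x)=\psi^{2/\kappa}(x)=A+\int_{\R^n}\frac{d\pi(y)}{|x-y|^{2\beta_+}},
\]
where $A\geq0$ and $\pi$ is a positive measure whose support is $\R^n$.

Choose $u_k\in C_c^\infty(\Omega\setminus\{0\})$ with $u_k\to u$ in $H^1_0(\Omega)$, and let $w_k:=u_k/\phi$. We have $\phi^2|\nabla w_k|^2=|\nabla u_k|^2-\nabla\phi\cdot\nabla(u_k^2/\phi)$. By Step 1 and the first inequality in \eqref{two},
\begin{align*}
0\leq\int Q_y(w_k)\,d\pi(y)&\leq\int_\Omega\phi^2\big(|\nabla w_k|^2-\lambda w_k^2\big)dx\\
&\leq\int_\Omega\Big(|\nabla u_k|^2-\frac{\gamma+W}{|x|^2}u_k^2-\lambda u_k^2\Big)dx .
\end{align*}
The last expression is continuous on $H^1_0(\Omega)$ and vanishes at $u$ by \eqref{EL}, so it tends to $0$. Along a subsequence, $Q_y(w_k)\to0$ for $\pi$-almost every $y$, and hence for all $y$ in a dense set $Y\subset\R^n$.

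Let $y\in Y$. The form $Q_y$ is nonnegative, so by the Cauchy--Schwarz inequality the associated bilinear form satisfies $Q_y(w_k,\chi)\to0$ for all $\chi\in C_c^\infty(\Omega\setminus\{0,y\})$. Moreover $w_k\to w:=u/\phi$ in $H^1_{loc}(\Omega\setminus\{0\})$. Thus, in the sense of distributions,
\[
\Delta w+\lambda w=2\beta_+\frac{(x-y)\cdot\nabla w}{|x-y|^2}\quad\text{in }\Omega\setminus\{0,y\}.
\]
The left side does not depend on $y$, and the right side tends to $0$ as $y\to\infty$ in $Y$. So both sides vanish for all $y\in Y$, which forces $\nabla w=0$. Then $u$ is a positive multiple of $\phi$. This is impossible, because $u=0<\phi$ on $\partial\Omega$.

\medskip\noindent{\bf Step 3: Conclusion.}
By Step 2 and (a), $\mu_\lambda(\Omega-y)=S$ and $\lambda^*(\Omega-y)\geq\lambda_\Omega$ for all $y\in\Omega$. By Proposition \ref{prop:boundary}, the continuous function $y\mapsto\lb(\Omega-y)$ is at least $\lambda_\Omega+c_0$ near $\partial\Omega$. It therefore attains its infimum, which proves (i). At a minimum point $y_0$ we have $\lambda^*(\Omega-y_0)\leq\lb(\Omega-y_0)=\lambda_\Omega$, and this completes (ii). Assertion (iii) follows from (ii), \eqref{reduction} and Proposition \ref{prop:weighted}. \qed

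\section*{Appendix A: An Anderson inequality for the Hardy potential}

We prove Proposition \ref{prop:anderson}. Given a positive definite matrix $M=(M_{ij})_{0\leq i,j\leq N}$, let $X_M$ be the Gaussian vector in $(\R^n)^{N+1}$ with density proportional to $\exp(-\sum M_{ij}\,x_i\cdot x_j)$. The next lemma is a form of the inequalities of \cite{An,Mu}.

\begin{lemma}\label{lem:gauss}
Let $\Omega$ be centered and $\mathcal K:=\Omega^{N+1}$. Then $\mathbb P(X_M+z\in\mathcal K)\leq\mathbb P(X_M\in\mathcal K)$ for all $z\in(\R^n)^{N+1}$. If $M\leq M'$, then $\mathbb P(X_M\in\mathcal K)\leq\mathbb P(X_{M'}\in\mathcal K)$.
\end{lemma}

\begin{proof}
The components $X^{(i)}\in E_i^{N+1}$ of $X_M$ are independent. Fix $i$ and condition on the other components. The event becomes $X^{(i)}+z^{(i)}\in\mathcal K'$, where $\mathcal K'$ is convex and invariant under the diagonal action of $G_i$. The function $\zeta\mapsto\mathbb P(X^{(i)}+\zeta\in\mathcal K')$ is $G_i$-invariant, and it is log-concave by Pr\'ekopa's theorem. The Haar average of any orbit is $0$, so $0$ lies in the convex hull of the orbit. The function is therefore largest at $\zeta=0$. Replacing each $z^{(i)}$ in turn by $0$ proves the first assertion.

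If $M\leq M'$, then $X_M$ has the law of $X_{M'}+Y$ with $Y$ an independent Gaussian vector. Conditioning on $Y$ gives the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:anderson}]
Denote the quotient in the statement by $R_b$. We claim that for all $x,y\in\R^n$,
\begin{equation}\label{shift}
\langle g_b(\cdot-x),T_t^\Omega g_b(\cdot-y)\rangle\leq R_b\,\langle g_b(\cdot-x),T_tg_b(\cdot-y)\rangle .
\end{equation}
It is enough to prove the corresponding inequality for the integrals in \eqref{FK}, with $\epsilon$ and $N$ fixed. Since $V_\epsilon(z)=\gamma\int_0^\infty e^{-a\epsilon}e^{-a|z|^2}da$ and $\gamma\geq0$, expanding the exponential gives
\[
e^{hV_\epsilon(z)}=\int_{[0,\infty)}e^{-a|z|^2}d\varpi(a)
\]
for a finite positive measure $\varpi$. For $a\in[0,\infty)^{N-1}$ consider the polynomial in $(x_0,\dots,x_N)$
\[
b|x_0-x|^2+b|x_N-y|^2+\sum_{j=1}^N\frac{|x_j-x_{j-1}|^2}{4h}+\sum_{j=1}^{N-1}a_j|x_j|^2 .
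\]
Its quadratic part has the positive definite matrix $M(a)=M(0)+\operatorname{diag}(0,a,0)$, which does not depend on $x,y$. Its minimum value $E(a)\geq0$ is nondecreasing in each $a_j$. By Lemma \ref{lem:gauss}, so is $\Pi(a):=\mathbb P(X_{M(a)}\in\mathcal K)$.

Let $Z(a):=(\det M(a))^{-n/2}$, and let $\mathbb E$ denote the average with respect to the probability measure proportional to $Z\,d\varpi^{\otimes(N-1)}$. Complete the square and apply Lemma \ref{lem:gauss}. The ratio of the integral over $\Omega^{N+1}$ to the integral over $(\R^n)^{N+1}$ is then at most
\[
\mathbb E[\Pi e^{-E}]\big/\mathbb E[e^{-E}],
\]
and it equals $\mathbb E[\Pi]$ when $x=y=0$. Now
\[
\partial_{a_i}\partial_{a_j}\log Z=\frac n2\big((M(a)^{-1})_{ij}\big)^2\geq0,
\]
so $Z$ is log-supermodular. The FKG inequality \cite{Pr} states that bounded nondecreasing functions are positively correlated under any probability measure with a log-supermodular density with respect to a product measure. It gives $\mathbb E[\Pi e^{-E}]\leq\mathbb E[\Pi]\,\mathbb E[e^{-E}]$, and \eqref{shift} follows.

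Integrate \eqref{shift} against $f_1(x)f_2(y)$, where $0\le f_1,f_2\in L^2$. Since $(b/\pi)^{n/2}g_b*f_i\to f_i$ in $L^2$ as $b\to\infty$, we get $P(t)\leq\liminf R_b$. On the other hand, $R_b\leq P(t)$ by the definition of $P$.
\end{proof}

\section*{Appendix B: Powers of superharmonic functions}

\begin{lemma}\label{lem:riesz}
Let $\psi$ be a positive superharmonic function on $\R^n$ whose Riesz measure has at least two points in its support. Let $\ell:=\frac{2\beta_+}{n-2}>1$. Then
\[
\psi^\ell(x)=A+\int_{\R^n}|x-y|^{-2\beta_+}d\pi(y),
\]
where $A\geq0$ and $\pi$ is a positive measure with support $\R^n$.
\end{lemma}

\begin{proof}
Let $\alpha:=1-\nu\in(0,1)$, so that $2\beta_+=n-2\alpha$. Let $\mathcal M_rg(x)$ be the average of $g(x+z)$ with respect to the probability measure proportional to $(|z|^2-r^2)^{-\alpha}|z|^{-n}\mathbf 1_{\{|z|>r\}}dz$. We use two theorems of M.~Riesz, see \cite[Chapter I, \S6]{La}.
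\begin{itemize}
\item The kernel $k_y:=|\cdot-y|^{2\alpha-n}$ satisfies $\mathcal M_rk_y(x)\leq k_y(x)$, with equality if $|x-y|>r$.
\item If $g\geq0$ is lower semicontinuous, $g\not\equiv\infty$, and $\mathcal M_rg\leq g$ for all $r>0$, then $g=A+\int k_y\,d\pi(y)$ with $A\geq0$ and $\pi\geq0$.
\end{itemize}
Write $\psi=A_0+\int|\cdot-z|^{2-n}d\sigma(z)$ with $A_0\ge0$ and $\sigma\geq0$, and note that $|\cdot-z|^{(2-n)\ell}=k_z$. By Minkowski's inequality,
\begin{equation}\label{mink}
\big(\mathcal M_r\psi^\ell\big)^{1/\ell}\leq A_0+\int(\mathcal M_rk_z)^{1/\ell}d\sigma(z)\leq\psi .
\end{equation}
This gives the representation.

Suppose that $x\notin\operatorname{supp}\pi$. Then $\mathcal M_r\psi^\ell(x)=\psi^\ell(x)<\infty$ for all small $r$. Split $\psi=\psi_1+\psi_2$ into positive superharmonic functions whose Riesz measures are nonzero and mutually singular. Each $\psi_i$ satisfies \eqref{mink}, so equality holds in the triangle inequality for $\psi_1+\psi_2$ in the $L^\ell$ space of the averaging measure. Since $\ell>1$, the functions $\psi_1$ and $\psi_2$ are proportional almost everywhere outside $B_r(x)$. Letting $r\to0$, they are proportional almost everywhere. Then so are their Riesz measures, a contradiction.
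\end{proof}

\end{document}
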